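\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{property}{Property}
\newtheorem{invariant}{Invariant}
\newtheorem{observation}{Observation}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\findface}{\textnormal{find-face}}
\newcommand{\vx}{\operatorname{vert}}
\newcommand{\fc}{\operatorname{face}}
\newcommand{\bit}{\operatorname{sep}}
\newcommand{\any}{\operatorname{any}}
\newcommand{\Clear}{\textnormal{\textsc{Clear}}}
\newcommand{\Copy}{\textnormal{\textsc{Copy}}}

\title{Worst-case Fully-Dynamic Planar $2$-vertex Connectivity, Simplified}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
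\maketitle

\begin{abstract}
Holm, van der Hoog and Rotenberg showed how to maintain an embedded planar graph under edge insertions, deletions, contractions, vertex splits and flips, while answering biconnectivity and nearest-cutvertex queries. Their structure is deterministic, has linear size, and takes $O(\log^2 n)$ worst-case time per operation. We give a short proof of their theorem, with the same operations and bounds.

The earlier proof tracks biconnected components of the subgraphs induced by the clusters of a top tree. We replace these components by at most one bit per vertex, which says whether the vertex separates the two ends of its cluster in the whole graph. Only inserting or deleting a non-tree edge can invalidate the bit of an unchanged cluster, and a single lazy assignment then repairs all such bits. The only data structures we use without proof are balanced search trees and ordinary top trees.
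\end{abstract}

\section{Introduction}

A dynamic graph algorithm answers queries about a graph that changes by local updates. The strongest guarantee it can offer is a deterministic bound on the time of every single operation. For biconnectivity in general graphs, the known polylogarithmic bounds are amortized. For embedded planar graphs, Holm, van der Hoog and Rotenberg~\cite{HHR} obtained a worst-case bound for a wide range of updates. This paper gives a simpler proof of their result.

\begin{restatable}{theorem}{theoremmain}\label{thm:main}
A deterministic data structure of size $O(n)$ maintains a planar combinatorial embedding and performs each of the following in $O(\log^2 n)$ worst-case time:
\begin{itemize}[nosep]
\item $\op{delete}(e)$ and $\op{contract}(e)$, for an edge $e$;
\item $\op{insert}(u,v,f)$, which draws a new edge $uv$ through a face $f$ shared by $u$ and $v$;
\item $\findface(u,v)$, which gives a face shared by $u$ and $v$, or reports that there is none;
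\item $\op{split}(v,c_1,c_2)$, which cuts $v$ into two vertices through its corners $c_1$ and $c_2$;
\item $\op{flip}(v)$, which replaces the component of $v$ by its mirror image;
\item $\op{connected}(u,v)$ and $\op{biconnected}(u,v)$. If some vertex separates $u$ and $v$, the latter also reports the separating vertices nearest to $u$ and nearest to $v$.
\end{itemize}
\end{restatable}

\textbf{Biconnectivity.} A vertex $w\notin\{u,v\}$ \emph{separates} two connected vertices $u,v$ if they are disconnected in $G-w$. We call $u$ and $v$ \emph{biconnected} if they are connected and no vertex separates them. Some authors also exclude the two ends of a bridge. We support both conventions.

\textbf{Earlier work.} For plane graphs under insertions and deletions, $O(\log^2 n)$ update time was obtained for $2$-edge connectivity by Hershberger, Rauch and Suri~\cite{HRS}, for $\findface$ by Italiano, La Poutr\'e and Rauch~\cite{ILR}, and for biconnectivity by Henzinger~\cite{Hen}. Holm and Rotenberg~\cite{HR17} support $\findface$ together with flips and with the splitting and joining of vertices. The proof in~\cite{HHR}, which is the only earlier proof of Theorem~\ref{thm:main} that we know, builds on their structure.

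Results for general graphs do not imply the theorem. Holm, Nadara, Rotenberg and Soko{\l}owski~\cite{HNRS}, improving on~\cite{HLT}, maintain biconnectivity in $O(\log^2 n\log^2\log n)$ amortized time. Meierhans, Probst Gutenberg and Yeh~\cite{MPY} give randomized polylogarithmic worst-case bounds for connectivity and $2$-edge connectivity, and list even a subpolynomial worst-case bound for biconnectivity as open.

\textbf{Techniques.} In~\cite{HHR}, each cluster of a top tree stores certain biconnected components of its induced subgraph, along with their borders. Most of that proof is a case analysis of how these components combine under each type of merge.

We never consider induced subgraphs or biconnected components. Our bits describe $G$ itself, so exchanging edges of the spanning tree does not affect them. The price is that deleting a non-tree edge $xy$ can change linearly many bits. However, these all lie on the tree path from $x$ to $y$, and the vertices that now separate $x$ from $y$ are those that touch the newly merged face on both sides of this path. We assign heights to corners so that the corners of this face are lowest. The set of vertices with a lowest corner on both sides passes from a child cluster to its parent either entirely or not at all (Lemma~\ref{lem:summary}). Hence it can be copied into the bits by one lazy tag. This step replaces the case analysis of~\cite{HHR}.

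The other ingredients are adapted from earlier work. Primal and dual top trees that share a tour, the marking of corners by counts along that tour, and the search for a face with minimal corners on both sides of a path are due to Holm and Rotenberg~\cite{HR17}; see also~\cite{HR20}, where faces are marked as well as vertices. We prove what we need of this, without slim paths or four-way merges. Section~\ref{sec:test} is a variant of the test in the last section of~\cite{HHR}, for $G$ in place of an induced subgraph. Lazy path updates combined with a local test at each merge appear in the amortized algorithms~\cite{HLT,HNRS}, and our probe is a naive form of the transient expose of~\cite{HNRS}. Tags that act only on extremal elements are familiar from segment trees~\cite{Beats}. Supporting reversal by keeping a mirrored copy is folklore.

\section{Preliminaries}

We allow loops and parallel edges, and let $n$ count vertices plus edges. In a simple planar graph this is linear in the number of vertices. Each component of $G$ is embedded in its own sphere, so two components share no face, but they may be joined by an edge at any two corners.

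\textbf{Darts and corners.} An edge consists of two \emph{darts} $d$ and $\bar d$, one at each end. Let $\sigma(d)$ be the next dart clockwise around the same vertex. We also write $d$ for the \emph{corner} between $\sigma^{-1}(d)$ and $d$. An isolated vertex has one dummy corner $d=\bar d=\sigma(d)$. The vertices are the cycles of $\sigma$, and the faces are the cycles of $\sigma^*(d):=\sigma(\bar d)$. We keep each such cycle as a list in a balanced search tree. Then splitting or concatenating lists, and finding the vertex $\vx(d)$ or face $\fc(d)$ of a corner, take $O(\log n)$ time.

\textbf{Tree, cotree and tour.} We maintain a spanning forest $T$ of $G$. It is classical that an edge set is a spanning forest of $G$ if and only if its complement is a spanning forest of the dual; see~\cite{EIT}. Let $T^*$ be the complement of $T$. The \emph{tour} walks around each tree of $T$ and visits every corner once:
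\[
\tau(d)=\sigma(\bar d)\ \text{ if $d$ is a dart of $T$},\qquad \tau(d)=\sigma(d)\ \text{ otherwise.}
\]
Between $d$ and $\sigma(d)$ it visits exactly the corners of the subtree behind $d$, if $d$ is a dart of $T$, and no corners otherwise. Distinct corners $a,b$ of one component divide its tour into two \emph{arcs} $[a,b)$ and $[b,a)$. Replacing $(\sigma,T)$ by $(\sigma^*,T^*)$ leaves $\tau$ unchanged.

\begin{lemma}\label{lem:planar}
Let $a\ne b$ be corners of connected vertices $u$ and $v$, and let $w\notin\{u,v\}$.
\begin{enumerate}[(a),nosep]
\item $w$ has corners in both $[a,b)$ and $[b,a)$ if and only if it is on the $T$-path from $u$ to $v$.
\item $w$ separates $u$ and $v$ if and only if some face has a corner at $w$ in each of these arcs.
\item If $a$ and $b$ lie in the same face, then no other face has the property in (b).
\end{enumerate}
\end{lemma}

\begin{proof}
If $w$ is not on the path, then $u$ and $v$ lie in one subtree of $T-w$. So $w$ does not separate them, and one of the arcs has no corner of $w$. Otherwise, let $d$ and $d'$ be the darts at $w$ that lead along the path towards $u$ and $v$. The corners of $w$ in $[a,b)$ are $\sigma(d),\dots,d'$, and those in $[b,a)$ are $\sigma(d'),\dots,d$. This proves (a).

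Two distinct corners of one face at $w$ define a simple closed curve that runs through that face and meets $G$ only in $w$. The two corners divide the darts at $w$ into two intervals, one on each side of the curve. If the corners are in different arcs, then $d$ and $d'$ are on different sides, and hence so are $u$ and $v$. Thus $w$ separates $u$ and $v$, and no other face is incident to both. This proves (c) and one direction of (b).

Conversely, suppose that the component $K$ of $G-w$ containing $u$ does not contain $v$. Then $d$ leads into $K$ and $d'$ does not. Let $s$ be the first dart clockwise after $d'$ that leads into $K$, so the corner $s$ is in $[b,a)$. Follow the face $s,\sigma^*(s),\dots$ until it first returns to $w$, in a corner $\sigma(t)$. In between it stays in $K$, so $t$ leads into $K$. If $\sigma(t)\in[a,b)$, we are done. Otherwise, by the choice of $s$, the clockwise interval $s,\dots,t$ omits $d$. The curve through the corners $s$ and $\sigma(t)$ then has the darts $s$ and $d$ on different sides. This is impossible, as $K$ is connected and avoids the curve.
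\end{proof}

\textbf{Degree reduction.} We represent $T$ by a forest $F$ of maximum degree three (Figure~\ref{fig:gadget}). We speak of \emph{nodes} of $F$ and \emph{vertices} of $G$. Each corner $d$ owns a path of three nodes $d,p_d,q_d$. For a vertex whose list of corners is $d_1,\dots,d_k$, we add the edges $q_{d_i}p_{d_{i+1}}$ for $i<k$, and call the resulting tree its \emph{gadget}. Each edge $\{d,\bar d\}$ of $T$ becomes a \emph{$T$-edge} $q_dq_{\bar d}$. Omitting absent neighbours, the clockwise order is $(q_{d_{i-1}},d_i,q_{d_i})$ around $p_{d_i}$, and $(p_{d_i},q_{\bar d_i},p_{d_{i+1}})$ around $q_{d_i}$.

The \emph{walk} around a tree of $F$ leaves each node by the edge clockwise after the one it came by. It traverses every edge once in each direction, and it meets the corners in the order $\tau$. The same construction for $(\sigma^*,T^*)$ gives a forest $F^*$ with one gadget per face. Its walk meets the corners in the same order.

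\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.3cm,y=0.9cm]
\draw (0,0)--(5,0);
\foreach \x/\k in {0/1,2/2,4/3}{
  \draw (\x,0)--(\x,0.8);
  \filldraw[fill=white] (\x,0.8) circle (2pt) node[above] {$d_{\k}$};
  \fill (\x,0) circle (2pt) node[below] {$p_{d_{\k}}$};
}
\foreach \x/\k in {1/1,3/2,5/3}{
  \fill (\x,0) circle (2pt) node[below] {$q_{d_{\k}}$};
}
\foreach \x/\k in {1/1,5/3}{
  \draw[ultra thick] (\x,0)--(\x,1.4);
  \fill (\x,1.4) circle (2pt) node[above] {$q_{\bar d_{\k}}$};
}
\end{tikzpicture}
\caption{The gadget of a vertex with darts $d_1,d_2,d_3$, and its two incident $T$-edges (bold).}
\label{fig:gadget}
\end{figure}

\textbf{Top trees.} In each tree of a forest, at most two nodes are \emph{exposed}. A \emph{boundary node} of a subtree is a node of it that is exposed or has an edge outside the subtree. A \emph{cluster} is a subtree with at least one edge and at most two boundary nodes. It is a \emph{point cluster} if it has one boundary node. It is a \emph{path cluster} if it has two, and the path between them is then its \emph{spine}. A \emph{top tree} is a binary tree of clusters whose leaves are the single edges and whose root is the whole tree. Each non-leaf cluster is the union of its two children, which share exactly one node.

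\begin{property}[{Alstrup et al.~\cite[Theorem 1 and Section 2.1]{AHLT}}]\label{prop:top}
Top trees of height $O(\log n)$ and linear total size can be maintained deterministically, in $O(\log n)$ worst-case time per operation, under linking two trees, cutting an edge, and choosing the exposed nodes of a tree. An operation removes $O(\log n)$ clusters top-down and then creates $O(\log n)$ clusters bottom-up. All other clusters \emph{survive}, with the same edges, boundary nodes and children. After a link or cut, the resulting trees have no exposed nodes.
\end{property}

We keep top trees over $F$ and $F^*$, and denote clusters by $\mu,\nu,\rho$. We expose only corners, and we break the walk at each exposed corner. Since degrees are at most three, the edges outside a cluster are consecutive around each of its boundary nodes. So the walk leaves the cluster, or breaks, exactly once per boundary node. Its part inside a point cluster is therefore one piece, and its part inside a path cluster is two pieces. We call these pieces \emph{sides}. A corner $d$ belongs to the side containing the step from $d$ to $p_d$.

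Each side of a non-leaf cluster is a concatenation of sides of its children. If a cluster and its child are both path clusters, then the child's spine is part of the parent's, so the child contributes one side to each side of the parent. If $a$ and $b$ are exposed, the sides of the root carry the arcs $[a,b)$ and $[b,a)$.

\section{Biconnectivity queries and structure}\label{sec:structure}

A vertex is \emph{interior} to a cluster $\nu$ if its gadget meets $\nu$ and contains no boundary node of $\nu$. Then $\nu$ contains the whole gadget and its incident $T$-edges, and the vertex is also interior to every ancestor of $\nu$. A vertex $w$ with no exposed corner is interior to the root, so there is a unique lowest cluster $\nu_w$ to which it is interior. We call $w$ the \emph{central vertex} of $\nu_w$.

Gadgets have at least two edges, so $\nu_w$ has two children, and $w$ is interior to neither. Their shared node is the only node that can be a boundary node of a child but not of $\nu_w$, so it lies in the gadget of $w$. In particular, a cluster has at most one central vertex.

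The \emph{ends} of a path cluster $\nu$ are the vertices, possibly equal, whose gadgets contain its boundary nodes. Let $I(\nu)$ be the sequence of vertices strictly between the ends in $T$. These are the interior vertices whose gadgets meet the spine. Put $I(\mu)=\emptyset$ for a point cluster $\mu$. If $\nu$ has children $\mu_1,\mu_2$, in order along the spine, then
\begin{equation}\label{eq:inner}
I(\nu)\ =\ I(\mu_1),\ \text{the central vertex of $\nu$ (if any)},\ I(\mu_2).
\end{equation}
The following is all that we store about biconnectivity.

\begin{invariant}\label{inv:bits}
Each path cluster $\nu$ of $F$ that has a central vertex $w$ holds a bit $\bit(w)$, which is $1$ if and only if $w$ separates the ends of $\nu$ in $G$. Each path cluster $\nu$ of $F$ holds $\any(\nu)=\bigvee_{w\in I(\nu)}\bit(w)$.
\end{invariant}

\begin{observation}\label{obs:bits}
For every path cluster $\nu$ and $w\in I(\nu)$, the vertex $w$ separates the ends of $\nu$ if and only if it separates the ends of $\nu_w$.
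\end{observation}

\noindent Indeed, by~\eqref{eq:inner} the spine of $\nu_w$ is part of the spine of $\nu$, so corresponding ends are connected in $T-w$. Thus, once corners of $u$ and $v$ are exposed, the bits along the spine of the root identify the vertices that separate $u$ and $v$.

\subsection{The supporting data structure}

Everything in this subsection is defined for $F$ and applies equally to $F^*$, with faces in place of vertices and $T^*$ in place of $T$.

\textbf{Regions and depths.} Consider the subforest of $T$ induced by the vertices interior to $\nu_w$. The \emph{region} $R_w$ is its component containing $w$. The \emph{depth} $h(x)$ of a vertex $x$ is the number of regions that contain it. So $h(x)=0$ if and only if a corner of $x$ is exposed. We write $h^*$ for the depth of faces. (The regions essentially form a $2$-cut search tree in the sense of~\cite{BK}.)

\begin{lemma}\label{lem:region}
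Let $m$ be the node shared by the children of $\nu_w$.
\begin{enumerate}[(a),nosep]
\item At most two edges of $T$ leave $R_w$. They are, for each boundary node $b$ of $\nu_w$, the last $T$-edge on the path from $m$ to $b$. This path is the spine of a child.
\item $h(x)>h(w)$ for every $x\in R_w\setminus\{w\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) An edge leaving $R_w$ lies in $\nu_w$ and leads to a vertex that is not interior. The gadget of that vertex therefore contains a boundary node $b$, and the edge is the last $T$-edge between $m$ and $b$. Conversely, for each boundary node $b$, the nodes $m$ and $b$ lie in different gadgets and are the boundary nodes of a child $\mu$. The vertices of $I(\mu)$ are interior to $\nu_w$, so the last $T$-edge between $m$ and $b$ leaves $R_w$.

(b) If $w\in R_z$, then $\nu_w\subseteq\nu_z$. So all of $R_w$ is interior to $\nu_z$, and $R_w\subseteq R_z$. Hence every region containing $w$ contains $x$. The region $R_x$ contains $x$ but not $w$, since otherwise $\nu_x=\nu_w$ would have two central vertices.
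\end{proof}

\textbf{Weights and heights.} Each corner has an integer \emph{weight} in $F$ and another in $F^*$. Its \emph{height} on a side is the total weight of the corners before it on that side. The corners of least height on a side are its \emph{lowest} corners. Each forest stores the depths of the other as differences along the tour.

\begin{invariant}\label{inv:weights}
The weight of a corner $d$ is $h(\vx(\tau(d)))-h(\vx(d))$ in $F^*$, and it is $h^*(\fc(\tau(d)))-h^*(\fc(d))$ in $F$.
\end{invariant}

\noindent So, up to one additive constant per side, the height of a corner in $F^*$ is the depth of its vertex, and its height in $F$ is the depth of its face. The tour changes vertex only along edges of $T$, so Lemma~\ref{lem:region}(a) gives the following.

\begin{observation}\label{obs:four}
Adding $\lambda$ to $h$ throughout a region $R_w$ changes at most four weights. For each dart $d$ of $T$ leaving $R_w$, the weight of $d$ falls by $\lambda$ and the weight of $\bar d$ rises by $\lambda$.
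\end{observation}

\textbf{Tight vertices.} A vertex is \emph{tight} in a path cluster if it is interior and has a lowest corner on each of the two sides. This depends only on the cluster and the weights inside it.

\begin{invariant}\label{inv:summary}
Each point or path cluster of $F$ and $F^*$ stores a constant-size \emph{summary}:
\begin{enumerate}[(a),nosep]
\item for each side, its first and last step, total weight, and least height ($\infty$ if it has no corner);
\item for each side and each boundary node $b$, a lowest corner that lies in the gadget of $b$, if any;
\item for a path cluster, the first and last $T$-edge of its spine, and a corner of one tight vertex, where these exist.
\end{enumerate}
\end{invariant}

\begin{lemma}\label{lem:summary}
For arbitrary weights, the summary of a cluster $\nu$ can be computed in $O(1)$ time from those of its children. If $\nu$ is a path cluster, its tight vertices lie in $I(\nu)$ and consist of possibly its central vertex and, for each child that is a path cluster, either all or none of the tight vertices of that child. We can tell which in $O(1)$ time.
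\end{lemma}

\begin{proof}
Single edges are immediate, so let the children share a node $m$. The extreme $T$-edges of the spine are found among those of the children. The first and last steps show how the at most four sides of the children are concatenated, and their total weights give the offsets of their heights. This yields (a). Call a side of a child \emph{low} if it attains the least height of the side of $\nu$ containing it. The lowest corners of $\nu$ are exactly the lowest corners of the low sides.

Let $b$ be a boundary node of either child. Gadgets are connected, so the gadget of $b$ meets the other child only if it contains $m$. It contains $m$ exactly when there is no $T$-edge between $b$ and $m$, which we can read from (c). Hence the children's entries (b) give a lowest corner in the gadget of $b$ on each side of $\nu$, whenever there is one. This yields (b). Taking $b=m$, we also learn whether $\nu$ has a central vertex and whether it is tight.

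Any other interior vertex of a path cluster $\nu$ is interior to a child $\mu$, which contains all its corners. If $\mu$ is a point cluster, these corners are on one side of $\nu$, and the vertex is not tight. If $\mu$ is a path cluster, the vertex is tight in $\nu$ if and only if it is tight in $\mu$ and both sides of $\mu$ are low. This completes (c). By induction and~\eqref{eq:inner}, tight vertices lie in $I(\nu)$.
\end{proof}

\textbf{Three primitives.} Each of the following takes $O(\log n)$ time.
\begin{description}[nosep]
\item[Changing a weight.] Recompute the summaries on one leaf-to-root path.
\item[Highlighting] a vertex $w$ that has no exposed corner. Temporarily subtract $n+1$ from $h$ on $R_w$, by at most four weight changes in $F^*$. Depths lie between $0$ and $n$, so by Lemma~\ref{lem:region}(b), $w$ becomes the unique minimum of $h$. Hence \emph{on any side in $F^*$ that contains a corner of $w$, the lowest corners are exactly those of $w$.} Highlighting a face has the same effect in $F$.
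\item[Probing] a forest at one or two corners. Expose them, compute the summaries of the new clusters, read the summary of the root, and then undo all writes to memory. No weights are adjusted. A probe at $a,b$ finds a vertex (in $F^*$, a face) with a lowest corner in both $[a,b)$ and $[b,a)$, if one exists: such a vertex is either tight or an end, and the summary covers both cases.
\end{description}
Nothing is exposed in $F^*$ except during a probe, so every face can be highlighted.

\section{Outline of the remaining argument}

An update replaces $O(\log n)$ clusters. Each replaced cluster costs $O(1)$ weight changes, and each new cluster needs at most one bit, which Section~\ref{sec:test} computes in $O(\log n)$ time. The bits of surviving clusters stay correct unless a non-tree edge is inserted or deleted. Section~\ref{sub:lazy} provides two lazy assignments for those two cases. Section~\ref{sub:local} restores the invariants after an elementary change, and Section~\ref{sub:main} reduces the operations of Theorem~\ref{thm:main} to such changes.

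\section{Dynamic maintenance of the invariants}

\subsection{Assigning all bits on a spine}\label{sub:lazy}

For a path cluster $\nu$ of $F$, we define two assignments to the bits of all $w\in I(\nu)$:
\[
\Clear(\nu):\ \bit(w)\gets 0,
\qquad
\Copy(\nu):\ \bit(w)\gets\begin{cases}1&\text{if $w$ is currently tight in $\nu$,}\\0&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:lazy}
The values $\bit$ and $\any$ can be represented so that $\Clear$ and $\Copy$ at a root take $O(1)$ time, with $O(1)$ overhead for each cluster visited on the way down from a root.
\end{lemma}

\begin{proof}
To apply an assignment to $\nu$, set $\any(\nu)$ and the bit of its central vertex using Lemma~\ref{lem:summary}, and record the assignment as a \emph{tag} on $\nu$. An older tag on $\nu$ is discarded, since all bits of $I(\nu)$ are overwritten.

To \emph{push} a tag, remove it and apply an assignment to each child that is a path cluster. This is $\Copy$ if the tag was $\Copy$ and the tight vertices of the child are tight in $\nu$. Otherwise it is $\Clear$. By~\eqref{eq:inner} and Lemma~\ref{lem:summary} this is correct, provided that nothing inside $\nu$ has changed since the tag was set. To ensure this, we push all tags from the root down to and including a cluster before we read its bits, remove it, or change a weight in it.
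\end{proof}

\subsection{Elementary changes}\label{sub:local}

A change of $(G,T)$ is \emph{local} if it creates or destroys $O(1)$ corners, and alters $\sigma$ and membership in $T$ at $O(1)$ others. It is then also local for $(\sigma^*,T^*)$.

\begin{lemma}\label{lem:rebuild}
In $O(\log^2 n)$ time we can perform a local change, optionally expose two corners in $F$, and restore the invariants, except that surviving clusters keep their old bits.
\end{lemma}

\begin{proof}
We proceed in three steps.

\emph{Forests.} Cut the gadgets and their lists wherever $\sigma$ changes, and cut the $T$-edges that disappear. Create and destroy the nodes of the $O(1)$ corners concerned. The changed gadgets now consist of $O(1)$ pieces. Link these in their new order, and add the new $T$-edges. All cuts precede all links, so no cycle arises. Treat $F^*$ likewise, and perform the requested expose. By Property~\ref{prop:top}, $O(\log n)$ clusters are removed or created. Compute the summaries of the new clusters from the old weights, giving weight $0$ to new corners.

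\emph{Weights.} The depth $h$ is a sum of one indicator function per region. So the weights of Invariant~\ref{inv:weights} are sums of contributions $\pm1$, at most four from each cluster with a central vertex (Observation~\ref{obs:four}). Each cluster records its contributions. A vertex interior to a surviving cluster keeps its gadget and its incident $T$-edges. Hence a surviving cluster keeps its central vertex, its region and its contributions. We subtract the contributions of the removed clusters, skipping destroyed corners, and add those of the new clusters, which Lemma~\ref{lem:region}(a) lets us read from the summaries. For both forests together, this is $O(\log n)$ weight changes. Now Invariants~\ref{inv:weights} and~\ref{inv:summary} hold.

\emph{Bits.} Visit the new path clusters of $F$ bottom-up. Compute the bit of the central vertex, if any, in $O(\log n)$ time by Theorem~\ref{thm:test}, and compute $\any$ by~\eqref{eq:inner}.
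\end{proof}

\begin{theorem}\label{thm:elementary}
All invariants can be maintained in $O(\log^2 n)$ time under each of these changes:
\begin{enumerate}[(i),nosep]
\item exposing two corners in $F$, or exchanging an edge of $T$ for another so that $T$ remains a spanning forest;
\item inserting or deleting a bridge or a loop;
\item contracting an edge of $T$, or the inverse operation;
\item inserting or deleting an edge $xy\notin T$ with $x\ne y$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:rebuild}. Let $w$ be the central vertex of a surviving path cluster. Its two $T$-edges on the spine are unchanged, and $\bit(w)$ should be $1$ exactly when their other endpoints are disconnected in $G-w$, that is, when no cycle contains both edges. Changes (i) and (ii) do not affect this. In (iii), $w$ is not one of the vertices being merged or divided, because its gadget is unchanged. So $G-w$ only undergoes a contraction or its inverse, which preserves connectivity.

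In (iv), we let Lemma~\ref{lem:rebuild} expose a corner $a$ of $x$ and a corner $b$ of $y$. For a deletion, we choose both in the face $f$ formed from the two faces of the deleted edge. Let $\rho$ be the resulting root. If $w\notin I(\rho)$, then $w\in\{x,y\}$ or $x$ and $y$ are connected in $T-w$. Either way, the edge $xy$ has no effect on the components of $G-w$, and $\bit(w)$ remains correct. If $w\in I(\rho)$, then by Observation~\ref{obs:bits} its bit must say whether it separates $x$ and $y$.

After an insertion, no vertex separates $x$ and $y$, so we call $\Clear(\rho)$.

After a deletion, we highlight $f$. The sides $[a,b)$ and $[b,a)$ of $\rho$ each contain a corner of $f$, so their lowest corners are exactly those of $f$. By Lemma~\ref{lem:planar}(b) and (c), a vertex is tight in $\rho$ if and only if it separates $x$ and $y$. We call $\Copy(\rho)$ and then undo the highlighting.
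\end{proof}

\subsection{Proof of the main theorem}\label{sub:main}

\theoremmain*

\begin{proof}
There are $O(n)$ corners and clusters, each with $O(1)$ words of $O(\log n)$ bits. We express each operation by $O(1)$ primitives and changes from Theorem~\ref{thm:elementary}, plus $O(\log n)$ further work.

\textbf{Connectivity and biconnectivity.} Two vertices are connected if and only if their corners have the same root cluster in $F$. For connected $u\ne v$, expose a corner of each, and let $\rho$ be the root. Every separating vertex lies on the $T$-path from $u$ to $v$. By Observation~\ref{obs:bits}, the separating vertices are thus the $w\in I(\rho)$ with $\bit(w)=1$, and $\any(\rho)$ says whether there is one. To find the first or the last, descend from $\rho$ according to~\eqref{eq:inner}, guided by $\any$. For the stricter convention, note that $uv$ is a bridge if and only if the spine has a single $T$-edge $\{d,\bar d\}$ and $\fc(d)=\fc(\bar d)$.

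\textbf{Finding a face.} We may assume that $u\ne v$ are connected. Expose a corner of each. Now $u$ and $v$ are the only vertices of depth $0$ in their component. Take a $T$-edge $\{d,\bar d\}$ on the spine of the root, and probe $F^*$ at $\tau(d)$ and $\tau(\bar d)$. The two arcs consist of the corners of the two trees obtained by removing this edge from $T$. So the lowest corners are those of $u$ in one arc and those of $v$ in the other, and the probe finds a common face if there is one.

\textbf{Insertion.} If corners for the new edge are not specified, highlight $f$ and probe $F$ at a single corner of $u$. The only side of the root is the whole tour, so part (b) of its summary gives a corner of $u$ in $f$. Do the same for $v$, undo the highlighting, and insert the edge outside $T$. An edge between two components is inserted into $T$ as a bridge.

\textbf{Deletion.} Let $e=\{d,\bar d\}$. If $e\notin T$, or if $\fc(d)=\fc(\bar d)$ so that $e$ is a bridge, delete it directly. Otherwise, probe $F^*$ at $d,\bar d$ to get an edge $g$ on the $T^*$-path between the two faces of $e$. Then $T^*-g+e$ is a spanning forest of the dual, so $T-e+g$ is one of $G$. Exchange the two edges and delete $e$.

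\textbf{Contraction and splitting.} Contracting a loop deletes it. For any other edge $e=\{d,\bar d\}\notin T$, probe $F$ at $d,\bar d$ to get an edge on the $T$-path between the endpoints of $e$, and exchange it for $e$. Now $e\in T$, and we contract it. To split $v$, perform the inverse of a contraction at the corners $c_1,c_2$, and then delete the new edge.

\textbf{Flips.} We run the whole structure on the disjoint union of $G$ and its mirror image, with pointers between corresponding edges and corners. Of the two copies of each component, one is flagged as \emph{current} at its root cluster in $F$. Queries go to the current copy. An update is applied to the current copies of the components involved, and its mirror image is applied to the other copies. We read the flags before each operation and write them to the $O(1)$ resulting roots afterwards. Then $\op{flip}(v)$ only moves one flag to the other copy, in $O(\log n)$ time.
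\end{proof}

\section{Testing a central vertex}\label{sec:test}

It remains to supply the test used in Lemma~\ref{lem:rebuild}. It does not read any bits.

\begin{theorem}\label{thm:test}
Assume Invariants~\ref{inv:weights} and~\ref{inv:summary}. Given a path cluster $\nu$ of $F$ with central vertex $w$, we can determine in $O(\log n)$ time whether $w$ separates the ends of $\nu$ in $G$.
\end{theorem}

\begin{proof}
Let $a$ and $b$ be the corners that own the boundary nodes of $\nu$. Highlight $w$, probe $F^*$ at $a,b$, and undo the highlighting. Since $w\in I(\nu)$, it has corners in both $[a,b)$ and $[b,a)$ by Lemma~\ref{lem:planar}(a). During the probe, these are exactly the lowest corners of the two arcs. So the probe finds a face if and only if some face has a corner at $w$ in each arc. By Lemma~\ref{lem:planar}(b), this holds if and only if $w$ separates the ends of $\nu$.
\end{proof}

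\begin{thebibliography}{99}\small

\bibitem{AHLT} S.~Alstrup, J.~Holm, K.~de Lichtenberg, and M.~Thorup. Maintaining information in fully dynamic trees with top trees. \emph{ACM Trans. Algorithms} 1(2):243--264, 2005. Numbering as in arXiv:cs/0310065.

\bibitem{BK} B.~A. Berendsohn and L.~Kozma. Splay trees on trees. In \emph{SODA}, 2022. arXiv:2010.00931.

\bibitem{EIT} D.~Eppstein, G.~F. Italiano, R.~Tamassia, R.~E. Tarjan, J.~Westbrook, and M.~Yung. Maintenance of a minimum spanning forest in a dynamic plane graph. \emph{J. Algorithms} 13(1):33--54, 1992.

\bibitem{Hen} M.~R. Henzinger. Improved data structures for fully dynamic biconnectivity. \emph{SIAM J. Comput.} 29(6):1761--1815, 2000.

\bibitem{HRS} J.~Hershberger, M.~Rauch, and S.~Suri. Data structures for two-edge connectivity in planar graphs. \emph{Theoret. Comput. Sci.} 130(1):139--161, 1994.

\bibitem{HHR} J.~Holm, I.~van der Hoog, and E.~Rotenberg. Worst-case deterministic fully-dynamic planar 2-vertex connectivity. arXiv:2209.14079, 2022. Conference version: Worst-case deterministic fully-dynamic biconnectivity in changeable planar embeddings. In \emph{SoCG}, LIPIcs 258, 40:1--40:18, 2023.

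\bibitem{HLT} J.~Holm, K.~de Lichtenberg, and M.~Thorup. Poly-logarithmic deterministic fully-dynamic algorithms for connectivity, minimum spanning tree, 2-edge, and biconnectivity. \emph{J. ACM} 48(4):723--760, 2001.

\bibitem{HNRS} J.~Holm, W.~Nadara, E.~Rotenberg, and M.~Soko{\l}owski. Fully dynamic biconnectivity in $\tilde O(\log^2 n)$ time. arXiv:2503.21733, 2025.

\bibitem{HR17} J.~Holm and E.~Rotenberg. Dynamic planar embeddings of dynamic graphs. \emph{Theory Comput. Syst.} 61(4):1054--1083, 2017. arXiv:1704.00565.

\bibitem{HR20} J.~Holm and E.~Rotenberg. Fully-dynamic planarity testing in polylogarithmic time. In \emph{STOC}, 2020.

\bibitem{ILR} G.~F. Italiano, J.~A. La Poutr\'e, and M.~Rauch. Fully dynamic planarity testing in planar embedded graphs. In \emph{ESA}, 1993.

\bibitem{MPY} S.~Meierhans, M.~Probst Gutenberg, and Y.-C. Yeh. Dynamic connectivity, minimum spanning tree, and 2-edge connectivity with polylogarithmic worst-case update time. arXiv:2610.00491, 2026.

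\bibitem{Beats} B.~Qi and D.~Miao. Segment tree beats. USACO Guide, \url{https://usaco.guide/adv/segtree-beats}.

\end{thebibliography}
\end{document}
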